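\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrL}{\mathscr L}
\newcommand{\scrX}{\mathscr X}
\newcommand{\scrY}{\mathscr Y}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sub}[1]{\langle#1\rangle}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\smal}{\mathrm{small}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\bf #1}}
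\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Rigidity of Pythagorean representations]{A short proof of rigidity for Pythagorean representations of R.~Thompson's groups and of the Cuntz algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena proved that irreducibility and equivalence of diffuse representations of finite Pythagorean dimension, for the Thompson groups and the Cuntz algebra, are decided on a canonical finite dimensional subspace.
We give a short self-contained proof based on two inequalities.
The first shows that the Cuntz isometries are strong limits of explicit elements of Thompson's group $F$.
The second identifies the canonical subspace, for reducible and irreducible representations at once.
We also prove the categorical form of the theorem without classifying atomic representations, and we correct its statement for Thompson's group $T$.
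\end{abstract}

\maketitle

\section*{Introduction}

Richard Thompson's groups $F\subset T\subset V$ act on infinite binary strings by replacing prefixes \cite{CFP}.
The Cuntz algebra $\cO$ is the universal C*-algebra generated by two isometries $s_0,s_1$ with $s_0s_0^*+s_1s_1^*=1$ \cite{Cuntz}.
Birget and Nekrashevych realised $V$ as a group of unitaries of $\cO$, so that each representation of $\cO$ restricts to the three groups \cite{Birget,Nek}.
These restrictions are the \emph{Pythagorean representations} of Brothier and Jones \cite{BJ}.
They are infinite dimensional, yet many of them are built from a pair of matrices.
Brothier and Wijesena showed that these can be classified by looking only at the matrices \cite{BW}.
This article gives a short proof of their theorem.

\heading{Pythagorean modules.}
We use the vocabulary of \cite{BW}.
A \emph{P-module} $(A,B,\fH)$, or simply $\fH$, is a Hilbert space with two operators satisfying $A^*A+B^*B=1$.
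A \emph{sub-module} is a closed subspace invariant under $A$ and $B$, and a \emph{morphism} is a bounded linear map intertwining the $A$'s and the $B$'s.
Nothing is required of the adjoints.
A sub-module is \emph{complete} if no nonzero sub-module is orthogonal to it.
A P-module is
\begin{itemize}
\item \emph{full} if it has no proper complete sub-module;
\item \emph{indecomposable} if it does not contain two orthogonal nonzero sub-modules;
\item \emph{diffuse} if $C_n\cdots C_1\to0$ strongly for every sequence $(C_n)$ in $\{A,B\}$.
\end{itemize}
Every representation of $\cO$ is a P-module for the operators $s_0^*,s_1^*$.
Conversely, every P-module $\fH$ is a generating sub-module of a representation $\Pi(\fH)$ of $\cO$.
For $X=F,T,V,\cO$ we write $\Pi^X(\fH)$ for the restriction to $X$.
A representation of $X$ is \emph{diffuse} if it is unitarily equivalent to $\Pi^X(\fH)$ with $\fH$ diffuse.
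The \emph{Pythagorean dimension} $\dim_P$ of a representation of $X$ is the least dimension of a P-module that produces it, up to unitary equivalence.

\heading{Main results.}
The next two statements are the first two theorems in the introduction of \cite{BW}.
The second is the rigidity theorem of the title.

\begin{letterthm}\label{thm:small}
Let $\fH$ be a finite dimensional P-module and put $\scrH=\Pi(\fH)$.
\begin{enumerate}
\item There is a smallest complete sub-module $\fH_{\smal}$ of $\scrH$, and $\fH_{\smal}\subset\fH$.
\item We have $\dim_P(\scrH)=\dim(\fH_{\smal})$.
\item If $\fH$ is full, then $\fH=\fH_{\smal}$ and thus $\dim_P(\scrH)=\dim(\fH)$.
\end{enumerate}
\end{letterthm}

\begin{letterthm}\label{thm:rigid}
Let $\fH,\fH'$ be nonzero diffuse finite dimensional P-modules, and let $X$ be one of $F,T,V,\cO$.
\begin{enumerate}
\item The representation $\Pi^X(\fH)$ is irreducible exactly when $\fH$ is indecomposable.
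\item Every intertwiner $\Pi^X(\fH)\to\Pi^X(\fH')$ restricts to a morphism $\fH_{\smal}\to\fH'_{\smal}$.
The two representations are unitarily equivalent exactly when $\fH_{\smal}$ and $\fH'_{\smal}$ are.
\end{enumerate}
\end{letterthm}

\heading{The two inequalities.}
As a map of $[0,1]$ the isometry $s_0$ is $x\mapsto x/2$, and there is an element $f_n\in F$ that agrees with this map on $[0,1-2^{-n}]$.
Hence
\[\norm{f_n\xi-s_0\xi}\leq 2\norm{(s_1^*)^n\xi}.\]
In a diffuse representation the right side tends to zero.
With the mirror statement for $s_1$, this reduces Theorem \ref{thm:rigid} to the case $X=\cO$.

Next, let $\scrX$ and $\fK$ be sub-modules of a representation, with $\fK$ finite dimensional and $\fK\cap\scrX=\{0\}$.
Equivalence of norms on $\fK$ gives a constant $c>0$ such that
\[\dist\Big(\xi,\bigoplus_{|w|=n}s_w\scrX\Big)\geq c\norm{\xi}\quad\text{for all }\xi\in\fK\text{ and }n\geq0.\]
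So a generating sub-module must contain every finite dimensional irreducible one.
The span of the latter turns out to be $\fH_{\smal}$, and intertwiners visibly preserve this span.

\heading{Categorical version.}
Let $\Mod^{\FD}_{\full}$ be the category of finite dimensional full P-modules, and $\Rep^{\FD}(X)$ the category of representations of $X$ of finite Pythagorean dimension.
The superscript $\FD+$ means that we keep only the P-modules containing no copy of $(z,0,\C)$ or $(0,z,\C)$ with $|z|=1$, and the representations that they produce.
Call a pair of P-modules \emph{exceptional} if one of them contains a copy of $(1,0,\C)$ and the other a copy of $(0,1,\C)$.

\begin{letterthm}\label{thm:cat}
\leavevmode
\begin{enumerate}
\item For $X=V,\cO$ the functor $\Pi^X:\Mod^{\FD}_{\full}\to\Rep^{\FD}(X)$ is an equivalence.
For $X=T$ it is faithful and essentially surjective, and it is bijective on the morphisms from $\fH$ to $\fH'$ if and only if the pair $(\fH,\fH')$ is not exceptional.
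\item The functor $\Pi^F$ is an equivalence from $\Mod^{\FD+}_{\full}$ to $\Rep^{\FD+}(F)$.
\item In $\Rep^{\FD+}(F)$, and in $\Rep^{\FD}(X)$ for $X=T,V,\cO$, every object is a finite direct sum of irreducible representations from the same category.
\item Restriction is an isomorphism from the category of all diffuse representations of $\cO$ to that of $X$, for $X=F,T,V$.
\end{enumerate}
\end{letterthm}

This is the third theorem in the introduction of \cite{BW}, with one change.
There $\Pi^T$ is asserted to be an equivalence.
This fails because $(1,0,\C)$ and $(0,1,\C)$ both give the permutation representation of $T$ on the dyadic points of the circle, see Proposition \ref{prop:T}.

\heading{Earlier work.}
Apart from this correction the three theorems are known, and the contribution of this article is the proof.
For $X=\cO$ the classification goes back to Davidson, Kribs and Shpigel, who already used the span of the minimal sub-modules \cite{DKS}.
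A recent treatment, valid for higher-rank graphs, is due to Brothier, Sims and Wijesena \cite{BSW}.
Each of our two inequalities develops a step of \cite{BW}, as we explain in Section \ref{sec:lit}.

\heading{Plan of the article.}
Section \ref{sec:prelim} fixes notation and recalls the construction of $\Pi$.
Section \ref{sec:diffuse} passes from $F$ to $\cO$.
Section \ref{sec:class} proves Theorems \ref{thm:small} and \ref{thm:rigid}.
Section \ref{sec:beyond}, which is not needed for these, proves Theorem \ref{thm:cat} and checks that the Pythagorean dimension in Theorem \ref{thm:small} is the same for $F,T,V$ and $\cO$.
Section \ref{sec:lit} compares the argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Conventions.}
Hilbert spaces are complex and direct sums are orthogonal.
Unless a group is named, a \emph{representation} is a unital $*$-representation of $\cO$.
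We denote it by its Hilbert space and write $x\xi$ for the action of $x\in\cO$.
An \emph{$X$-intertwiner} is a bounded linear map commuting with the actions of $X$.

\subsection{The Thompson groups inside the Cuntz algebra}
For a binary word $w=w_1\cdots w_n$ put $|w|=n$ and $s_w=s_{w_1}\cdots s_{w_n}$.
By the Cuntz relations, in every representation $\scrH$ the map
\begin{equation}\label{eq:unitary}
\scrH\to\scrH^{\oplus 2^n},\quad \xi\mapsto(s_w^*\xi)_{|w|=n}
\end{equation}
is unitary, with inverse $(\xi_w)\mapsto\sum_ws_w\xi_w$.

The group $V$ consists of the unitaries $g=\sum_{j=1}^ks_{\nu_j}s_{\mu_j}^*$, where each of $(\mu_j)$ and $(\nu_j)$ lists the leaves of a finite rooted binary tree.
Note that $gs_{\mu_j}=s_{\nu_j}$.
The subgroup $F$ is obtained by listing both sets of leaves from left to right, and $T$ by also allowing cyclic permutations of these lists.
The automorphism of $\cO$ exchanging $s_0$ and $s_1$ preserves the three groups.
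We call it the \emph{mirror}.

\subsection{Pythagorean representations}
Let $(A,B,\fH)$ be a P-module.
Following \cite{BJ}, the space $\Pi(\fH)$ is the Hilbert space inductive limit of the $\fH^{\{0,1\}^n}$, under the isometries that replace the coordinate $\xi$ at $w$ by $A\xi$ at $w0$ and $B\xi$ at $w1$.
The isometry $s_i$ moves the coordinate at $w$ to $iw$.
Thus $\fH$, the term $n=0$, generates $\Pi(\fH)$, and $s_0^*,s_1^*$ restrict on it to $A,B$.

For a sub-module $\scrX$ of any representation put
\[\scrX_n=\bigoplus_{|w|=n}s_w\scrX,\qquad\sub{\scrX}=\overline{\bigcup_n\scrX_n}.\]
The $\scrX_n$ increase, because $\xi=s_0s_0^*\xi+s_1s_1^*\xi$.
As $s_i\scrX_n\subset\scrX_{n+1}$ and $s_i^*\scrX_{n+1}\subset\scrX_n$, the space $\sub{\scrX}$ is the subrepresentation generated by $\scrX$.
The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $\scrH,\scrH'$ be representations with sub-modules $\scrX,\scrY\subset\scrH$ and $\scrX'\subset\scrH'$.
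\begin{enumerate}
\item If $\scrX\perp\scrY$, then $\sub{\scrX}\perp\sub{\scrY}$.
\item The sub-module $\scrX$ is complete in $\scrH$ if and only if $\sub{\scrX}=\scrH$.
\item A bounded linear map $\Theta:\scrH\to\scrH'$ commuting with $s_0,s_1$ is an $\cO$-intertwiner.
\item A morphism $\theta:\scrX\to\scrX'$ extends uniquely to an $\cO$-intertwiner $\sub{\scrX}\to\sub{\scrX'}$, which is unitary if $\theta$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\scrX_n\perp\scrY_n$ for all $n$.

(2) If $\scrX$ is complete, then the sub-module $\sub{\scrX}^\perp$ is zero.
The converse follows from (1).

(3) We have $s_i^*\Theta=\sum_js_i^*\Theta s_js_j^*=\sum_js_i^*s_j\Theta s_j^*=\Theta s_i^*$.

(4) On $\scrX_n$ the extension must be $\Theta_n=\sum_{|w|=n}s_w\theta s_w^*$.
This map has norm at most $\norm\theta$, and is unitary onto $\scrX_n'$ if $\theta$ is unitary.
Since $\sum_is_i\theta s_i^*=\theta$ on $\scrX$, the map $\Theta_{n+1}$ extends $\Theta_n$.
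Finally $\Theta_{n+1}s_i=s_i\Theta_n$, so (3) applies to the limit.
\end{proof}

Item (4) defines $\Pi$ on morphisms and shows that $\sub{\scrX}\simeq\Pi(\scrX)$.

\section{Intertwiners of diffuse representations}\label{sec:diffuse}

In a representation $\scrH$, let $E_i$ be the projection onto $\bigcap_ns_i^n\scrH$, so that $\norm{E_i\xi}=\lim_n\norm{(s_i^*)^n\xi}$.
These two projections are orthogonal to each other, and we put $E=E_0+E_1$.

If $\fH$ is diffuse, then $E=0$ on $\Pi(\fH)$.
Indeed, $(s_i^*)^k$ maps $\fH_k$ into $\fH$, on which $A^n,B^n\to0$ strongly.
So $E$ vanishes on every $\fH_k$.

\begin{proposition}\label{prop:limit}
There are sequences $(f_{0,n})$ and $(f_{1,n})$ in $F$ such that, in every representation, $f_{i,n}\xi\to s_i\xi$ whenever $E\xi=0$.
\end{proposition}

\begin{proof}
For a nonempty word $w$ put
\[g_w=s_0(1-s_ws_w^*)+s_{0w}s_{w0}^*+s_1s_{w1}^*.\]
This is the element of $V$ given on leaves by
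\[v\mapsto 0v\quad(|v|=|w|,\ v\neq w),\qquad w0\mapsto 0w,\qquad w1\mapsto 1.\]
The isometries $g_w$ and $s_0$ agree on the range of $1-s_ws_w^*$, so
\begin{equation}\label{eq:first}
\norm{g_w\xi-s_0\xi}\leq2\norm{s_w^*\xi}.
\end{equation}
When $w=1^n$ the order of the leaves is preserved, so $g_w\in F$.
Take $f_{0,n}=g_{1^n}$ and let $f_{1,n}$ be its mirror image.
\end{proof}

\begin{corollary}\label{cor:F}
Between representations on which $E=0$, in particular between diffuse ones, every $F$-intertwiner $\Theta$ is an $\cO$-intertwiner.
\end{corollary}

\begin{proof}
Let $n\to\infty$ in $\Theta f_{i,n}\xi=f_{i,n}\Theta\xi$ and apply Lemma \ref{lem:basic}(3).
\end{proof}

\section{Classification in finite Pythagorean dimension}\label{sec:class}

\subsection{The smallest complete sub-module}

\begin{lemma}\label{lem:key}
In any representation, a complete sub-module $\scrX$ and a nonzero finite dimensional sub-module $\fK$ have nonzero intersection.
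\end{lemma}

\begin{proof}
Otherwise $\dist(\cdot,\scrX)$ is a norm on $\fK$, so it dominates $c\norm{\cdot}$ on $\fK$ for some $c>0$.
Take a unit vector $\xi\in\fK$.
The unitary \eqref{eq:unitary} carries $\scrX_n$ onto $\scrX^{\oplus2^n}$, and each $s_w^*\xi$ lies in $\fK$.
Hence, for all $n$,
\begin{equation}\label{eq:second}
\dist(\xi,\scrX_n)^2=\sum_{|w|=n}\dist(s_w^*\xi,\scrX)^2\geq c^2\sum_{|w|=n}\norm{s_w^*\xi}^2=c^2.
\end{equation}
This is impossible, since $\bigcup_n\scrX_n$ is dense by Lemma \ref{lem:basic}(2).
\end{proof}

Call a P-module \emph{simple} if it is nonzero, finite dimensional, and has no nonzero proper sub-module.
The \emph{socle} $\soc(\scrH)$ of a representation $\scrH$ is the closed span of its simple sub-modules.
It is a sub-module of $\scrH$.

\begin{proposition}\label{prop:soc}
Let $\scrH,\scrH'$ be representations.
\begin{enumerate}
\item Every complete sub-module of $\scrH$ contains $\soc(\scrH)$.
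\item Every $\cO$-intertwiner $\scrH\to\scrH'$ maps $\soc(\scrH)$ into $\soc(\scrH')$.
\item If $\scrH=\Pi(\fH)$ with $\dim(\fH)<\infty$, then every nonzero subrepresentation of $\scrH$ contains a simple sub-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\scrX$ is complete and $\fK$ is simple, then the sub-module $\fK\cap\scrX$ is nonzero by Lemma \ref{lem:key}, so it equals $\fK$.

(2) The image of a simple module under a morphism is simple or zero.

(3) The projection $p$ onto the subrepresentation commutes with $\cO$.
So $p\fH$ is a finite dimensional sub-module, and it is nonzero because $\fH$ generates $\scrH$.
Take a nonzero sub-module of $p\fH$ of least dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Put $\fH_{\smal}=\soc(\scrH)$.

(1) The subrepresentation $\sub{\fH_{\smal}}^\perp$ contains no simple sub-module, so it is zero by Proposition \ref{prop:soc}(3).
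Thus $\fH_{\smal}$ is complete.
By Proposition \ref{prop:soc}(1) it lies in every complete sub-module, and $\fH$ is one of them.

(2) We have $\Pi(\fH_{\smal})\simeq\sub{\fH_{\smal}}=\scrH$.
Conversely, a unitary equivalence $\Pi(\fK)\to\scrH$ maps $\fK$ onto a complete sub-module, so $\dim(\fK)\geq\dim(\fH_{\smal})$.

(3) Being complete in $\scrH$, the sub-module $\fH_{\smal}$ is complete in $\fH$.
So it equals $\fH$ when $\fH$ is full.
\end{proof}

\subsection{Irreducibility and equivalence}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Corollary \ref{cor:F} the intertwiners, and hence the closed invariant subspaces, do not depend on $X$.
So we may take $X=\cO$.

(1) Two orthogonal nonzero sub-modules of $\fH$ generate two orthogonal nonzero subrepresentations, by Lemma \ref{lem:basic}(1).
Conversely, suppose that $\Pi(\fH)=\scrL\oplus\scrL^\perp$ is a sum of two nonzero subrepresentations.
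By Proposition \ref{prop:soc}, each contains a simple sub-module, and both of these lie in $\fH$.
So $\fH$ is decomposable.

(2) The first assertion is Proposition \ref{prop:soc}(2).
Applied to a unitary intertwiner and to its inverse, it gives $\fH_{\smal}\simeq\fH'_{\smal}$.
The converse is Lemma \ref{lem:basic}(4).
\end{proof}

\section{Beyond the diffuse case}\label{sec:beyond}

Diffuseness was used only to compare the intertwiners of the groups with those of $\cO$.
We now make this comparison without it.

\subsection{Thompson's group $V$}
The next result also follows from the theorem of Haagerup and Olesen that $V$ generates $\cO$ as a C*-algebra \cite{HO}.

\begin{proposition}\label{prop:V}
Every $V$-intertwiner $\Theta$ between representations of $\cO$ is an $\cO$-intertwiner.
\end{proposition}

\begin{proof}
Fix $\xi$.
By \eqref{eq:unitary}, for each $n$ some word $w$ of length $n$ satisfies
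\[\norm{s_w^*\xi}^2+\norm{s_w^*\Theta\xi}^2\leq2^{-n}\big(\norm\xi^2+\norm{\Theta\xi}^2\big).\]
Along these words, \eqref{eq:first} and $\Theta g_w\xi=g_w\Theta\xi$ give $\Theta s_0\xi=s_0\Theta\xi$ in the limit.
The mirror argument treats $s_1$, and Lemma \ref{lem:basic}(3) concludes.
\end{proof}

\subsection{Thompson's group $F$}
In this subsection and the next, $\fH,\fH'$ are finite dimensional P-modules, $\scrH=\Pi(\fH)$ and $\scrH'=\Pi(\fH')$.

\begin{lemma}\label{lem:end}
\leavevmode
\begin{enumerate}
\item The space $E_i\scrH$ is spanned by finitely many eigenvectors of $s_i$.
An eigenvector with eigenvalue $z$ spans a sub-module of $\fH_{\smal}$, which is a copy of $(\bar z,0,\C)$ if $i=0$ and of $(0,\bar z,\C)$ if $i=1$.
\item Every $F$-intertwiner $\Theta:\scrH\to\scrH'$ satisfies $\Theta E=E\Theta$.
Moreover, $\Theta s_i\xi=s_i\Theta\xi$ for $i=0,1$ whenever $E\xi=0$.
\end{enumerate}
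\end{lemma}

\begin{proof}
(1) The space $E_i\scrH$ is the unitary part in the Wold decomposition of $s_i$, so $E_is_i=s_iE_i$.
Also $E_is_{1-i}=0$.
Hence $E_i\fH_n=s_i^nE_i\fH$ has dimension at most $\dim(\fH)$.
These spaces increase and their union is dense in $E_i\scrH$.
So $E_i\scrH$ is finite dimensional, and the unitary that $s_i$ induces on it is diagonalisable.
If $s_i\xi=z\xi\neq0$, then $|z|=1$, $s_i^*\xi=\bar z\xi$ and $s_{1-i}^*\xi=0$.
So $\C\xi$ is a simple sub-module of the stated form.

(2) We claim that $E\scrH$ is the span of the $F$-invariant lines.
For $g\in F$ the leftmost or rightmost leaves give a relation $gs_i^a=s_i^b$, so $s_i\xi=z\xi$ implies $g\xi=z^{b-a}\xi$.
Thus $E\scrH$ is spanned by $F$-invariant lines, and in particular $E$ commutes with $F$.
Conversely, let $\C\xi$ be $F$-invariant and put $\eta=(1-E)\xi$.
Then $\C\eta$ is $F$-invariant, so it contains $s_0\eta$ and $s_1\eta$ by Proposition \ref{prop:limit}.
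These two vectors are orthogonal and have norm $\norm\eta$, which forces $\eta=0$.
This proves the claim.

It follows that $\Theta$ maps $E\scrH$ into $E\scrH'$ and $\Theta^*$ maps $E\scrH'$ into $E\scrH$.
Hence $\Theta E=E\Theta$.
If $E\xi=0$, then Proposition \ref{prop:limit} applies to both $\xi$ and $\Theta\xi$, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:dim}
Every $F$-intertwiner $\Theta:\scrH\to\scrH'$ maps $\fH_{\smal}$ into $\fH'_{\smal}$.
Consequently $\dim_P(\Pi^X(\fH))=\dim(\fH_{\smal})$ for $X=F,T,V,\cO$.
\end{corollary}

\begin{proof}
Let $\fK\subset\scrH$ be simple.
If $E=0$ on $\sub{\fK}$, then the restriction of $\Theta$ to $\sub{\fK}$ is an $\cO$-intertwiner by Lemmas \ref{lem:end}(2) and \ref{lem:basic}(3).
So $\Theta\fK\subset\fH'_{\smal}$.
Otherwise, Lemma \ref{lem:end}(1) applied to $\sub{\fK}$ shows that $\fK$ is a line in $E\scrH$.
Then $\Theta\fK\subset E\scrH'\subset\fH'_{\smal}$.

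In particular, $\Pi^X(\fH)\simeq\Pi^X(\fH')$ implies $\dim(\fH_{\smal})\leq\dim(\fH')$, and $\fH'=\fH_{\smal}$ attains this bound.
\end{proof}

\subsection{Thompson's group $T$}

\begin{proposition}\label{prop:T}
The $T$-intertwiners and the $\cO$-intertwiners from $\scrH$ to $\scrH'$ coincide if and only if the pair $(\fH,\fH')$ is not exceptional.
\end{proposition}

\begin{proof}
Suppose that the pair is not exceptional, and let $\Theta$ be a $T$-intertwiner.
The half-turn $r=s_0s_1^*+s_1s_0^*\in T$ satisfies $rs_0=s_1$.
So for each $\xi$ the two equalities $\Theta s_i\xi=s_i\Theta\xi$, $i=0,1$, are equivalent.
By Lemma \ref{lem:end} and symmetry, it suffices to prove the first one when $s_0\xi=z\xi\neq0$.
In that case $\Theta\xi=\eta_0+\eta_1$ with $\eta_i\in E_i\scrH'$.

Let $f\in F$ send the leaves $(0,100,101,11)$ to $(00,01,10,11)$.
It acts as $s_0$ on the range of $E_0$ and trivially on the range of $E_1$.
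Commuting $\Theta$ with $f$ and with its mirror image gives
\[s_0\eta_0=z\eta_0,\qquad\eta_1=z\eta_1,\qquad s_1\eta_1=\eta_1.\]
If $\eta_1\neq0$, then $z=1$, and the lines $\C\xi\subset\fH$ and $\C\eta_1\subset\fH'$ make the pair exceptional.
So $\eta_1=0$ and $s_0\Theta\xi=z\Theta\xi=\Theta s_0\xi$, as required.

For the converse, let $D_0$ and $D_1$ be the sets of dyadic rationals in $[0,1)$ and in $(0,1]$.
The formula $s_i\delta_x=\delta_{(x+i)/2}$ defines a representation on each $\ell^2(D_k)$.
The vector $\delta_k$ generates it and is fixed by $s_k$.
So $\ell^2(D_0)\simeq\Pi(1,0,\C)$ and $\ell^2(D_1)\simeq\Pi(0,1,\C)$.
An element of $V$ permutes the basis vectors by its usual piecewise affine action, the pieces being closed on the left for $D_0$ and on the right for $D_1$.
For an element of $T$ the pieces glue to a homeomorphism of $\R/\Z$, so the two conventions agree modulo $\Z$.
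Hence the unitary $\ell^2(D_0)\to\ell^2(D_1)$ sending $\delta_0$ to $\delta_1$ and fixing the other $\delta_x$ is a $T$-intertwiner.
It does not commute with $s_0$, since $s_0\delta_0=\delta_0$ while $s_0\delta_1=\delta_{1/2}$.
For any exceptional pair, extending this unitary or its inverse by zero gives a $T$-intertwiner $\scrH\to\scrH'$ that is not an $\cO$-intertwiner.
\end{proof}

The equivalence of these two representations under the smaller group $F$ is noted in \cite[Section 4.4]{BW}.

\subsection{Equivalences of categories}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Let $\fH$ be a finite dimensional P-module and $\scrH=\Pi(\fH)$.

(1) First, $\fH_{\smal}$ is full.
Indeed, if $\fK$ is complete in $\fH_{\smal}$, then $\sub{\fK}^\perp$ contains no simple sub-module and so is zero.
Thus $\fK$ is complete in $\scrH$, and $\fK=\fH_{\smal}$.
As $\scrH\simeq\Pi(\fH_{\smal})$, each $\Pi^X$ is essentially surjective.
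By Theorem \ref{thm:small}(3), a finite dimensional full module is the socle of its representation.
Hence $\Pi^{\cO}$ is bijective on morphisms, by Proposition \ref{prop:soc}(2) and Lemma \ref{lem:basic}(4).
Propositions \ref{prop:V} and \ref{prop:T} give the statements for $V$ and $T$.

(2) If $\fH$ satisfies the condition $\FD+$, then so do its sub-modules, and $E=0$ on $\scrH$ by Lemma \ref{lem:end}(1).
Now combine the proof of (1) with Corollary \ref{cor:F}.

(3) By Proposition \ref{prop:soc}, each nonzero subrepresentation of $\scrH$ contains a simple sub-module of $\fH$.
So a decomposition of $\scrH$ into nonzero subrepresentations has at most $\dim(\fH)$ terms.
In one with the most terms, each term is irreducible, and thus equals $\sub{\fK}$ for a simple $\fK\subset\fH$.
A simple module $\fK$ is full, and the pair $(\fK,\fK)$ is not exceptional.
By (1) and (2), the commutant of each term remains $\C$ after restriction to $V$, to $T$, or, in the case $\FD+$, to $F$.

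(4) Restriction is surjective on objects by definition, and bijective on morphisms by Corollary \ref{cor:F}.
The same corollary, applied to the identity map, shows that it is injective on objects.
\end{proof}

\section{Earlier proofs in the literature}\label{sec:lit}

\subsection{The proof of Brothier and Wijesena}
To pass from $F$ to $\cO$, Section 3 of \cite{BW} first places the projections $s_ws_w^*$ in the von Neumann algebra generated by $F$, using a result on ergodic averages from \cite{BW22}.
It then obtains partial isometries $s_\nu s_\mu^*$, and finally approximates $s_0^*$ by sums of these after discarding the branch $1^n$.
The idea of discarding that branch is theirs.
We observe that the truncation of $s_0$ can be completed to a single element of $F$, which makes the first two steps unnecessary.

Section 4 of \cite{BW} finds the smallest sub-module of an irreducible representation by approximating a vector, selecting a leaf and extracting a convergent subsequence.
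Irreducibility has its own proof.
The reducible case then uses a decomposition theorem for P-modules and Schur's lemma.
The atomic case uses the classification of atomic modules and the Mackey--Shoda criterion, see \cite{BWatom}.
For Theorems \ref{thm:small} and \ref{thm:rigid}, Lemma \ref{lem:key} and Proposition \ref{prop:soc} replace all of these steps.
The device in \eqref{eq:second}, summing a lower bound over the leaves of a tree, occurs in Claim 2 of the proof of the irreducibility criterion in \cite[Section 4.3]{BW}.
It is applied there to a projection commuting with the representation, and here to the distance to a sub-module.

\subsection{Finitely correlated representations}
In dilation theory, representations of $\cO$ of finite Pythagorean dimension are called \emph{finitely correlated}.
Bratteli, Jorgensen, Kishimoto and Werner described their commutants through the fixed points of a completely positive map \cite{BJKW}.
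Davidson, Kribs and Shpigel classified them \cite{DKS}, and Fuller obtained the smallest generating sub-module for product systems over $\mathbf N^k$ \cite{Fuller}.

The closest relative of Lemma \ref{lem:key} that we know is \cite[Corollary 4.2]{DKS}: a finite dimensional generating sub-module meets every nonzero sub-module.
It too is proved by selecting words and extracting a subsequence.
In that statement one sub-module is both finite dimensional and generating.
In Lemma \ref{lem:key} the two hypotheses bear on different sub-modules, which gives Proposition \ref{prop:soc}(1) immediately.

\subsection{The proof of Brothier, Sims and Wijesena}
The case $X=\cO$ of Theorem \ref{thm:cat}(1) is extended to higher-rank graph C*-algebras in \cite{BSW}, which is the account recommended in \cite{BE}.
Its introduction describes a proof through a technical compactness lemma and a decomposition of finite dimensional modules.
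We rely on that description and have not compared its lemma with Lemma \ref{lem:key} line by line, so we claim no priority for the latter.
Our argument needs no decomposition theorem, and compactness enters Lemma \ref{lem:key} only through the equivalence of norms.
The equivalence of categories in \cite{BSW} concerns the C*-algebras, so deducing Theorem \ref{thm:rigid} from it still requires the passage from $F$ to $\cO$.

\begin{thebibliography}{BJKW00}

\bibitem[Bir04]{Birget}
J.-C. Birget, The groups of Richard Thompson and complexity, \emph{Internat. J. Algebra Comput.} 14 (2004), 569--626.

\bibitem[BJKW00]{BJKW}
O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner, Pure states on $\mathcal O_d$, \emph{J. Operator Theory} 43 (2000), 97--143.

\bibitem[BE26]{BE}
A. Brothier and D. E. Evans, Representations of the infinite Cuntz algebra, arXiv:2610.08094.

\bibitem[BJ19]{BJ}
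A. Brothier and V. F. R. Jones, Pythagorean representations of Thompson's groups, \emph{J. Funct. Anal.} 277 (2019), 2442--2469.

\bibitem[BSW26]{BSW}
A. Brothier, A. Sims and D. Wijesena, Classification of representations of higher-rank graph C*-algebras, arXiv:2604.15883.

\bibitem[BW22]{BW22}
A. Brothier and D. Wijesena, Jones' representations of R. Thompson's groups not induced by finite-dimensional ones, arXiv:2211.08555.

\bibitem[BW23]{BW}
A. Brothier and D. Wijesena, Irreducible Pythagorean representations of R. Thompson's groups and of the Cuntz algebra, arXiv:2306.01256.

\bibitem[BW24]{BWatom}
A. Brothier and D. Wijesena, Atomic representations of R. Thompson's groups and Cuntz's algebra, arXiv:2406.02967.

\bibitem[CFP96]{CFP}
J. W. Cannon, W. J. Floyd and W. R. Parry, Introductory notes on Richard Thompson's groups, \emph{Enseign. Math.} 42 (1996), 215--256.

\bibitem[Cun77]{Cuntz}
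J. Cuntz, Simple C*-algebras generated by isometries, \emph{Comm. Math. Phys.} 57 (1977), 173--185.

\bibitem[DKS01]{DKS}
K. R. Davidson, D. W. Kribs and M. E. Shpigel, Isometric dilations of non-commuting finite rank $n$-tuples, \emph{Canad. J. Math.} 53 (2001), 506--545; arXiv:math/0411521.

\bibitem[Ful10]{Fuller}
A. H. Fuller, Finitely correlated representations of product systems of C*-correspondences over $\mathbb N^k$, arXiv:1006.4571.

\bibitem[HO17]{HO}
U. Haagerup and K. K. Olesen, Non-inner amenability of the Thompson groups $T$ and $V$, \emph{J. Funct. Anal.} 272 (2017), 4838--4852.

\bibitem[Nek04]{Nek}
V. Nekrashevych, Cuntz--Pimsner algebras of group actions, \emph{J. Operator Theory} 52 (2004), 223--249.

\end{thebibliography}

\end{document}
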